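\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\title{Linear independence of $q$-multiple zeta values at algebraic $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11J72, 39A13.}
\keywords{$q$-multiple zeta values, linear independence, Ohno relation, transport relation, zero estimate.}
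\begin{document}
\begin{abstract}
We prove that, for every algebraic number $q$ with $0<|q|<1$, the $q$-multiple zeta values of weight at most $w$ span a space of dimension at least $c\,2^{w/2}/w^2$ over $\bQ(q)$, where $c>0$ depends only on $q$.
This is exponentially larger than the dimension of the corresponding space of usual multiple zeta values.
We also obtain lower bounds in bounded depth and for the extended Schlesinger--Zudilin model.
\end{abstract}
\maketitle

\section{Introduction}
Bradley \cite{B} showed that the relation of Ohno \cite{O} among multiple zeta values remains true for the \emph{$q$-multiple zeta values}
\[
\zeta_q(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\ \prod_{i=1}^r\frac{q^{(k_i-1)m_i}}{[m_i]^{k_i}},\qquad [m]\coloneqq\frac{1-q^m}{1-q}.
\]
Here $0<|q|<1$, and $\bk=(k_1,\dots,k_r)$ is an \emph{index}, that is, a tuple of positive integers.
It is required to be \emph{admissible}, which means $k_r\geq2$.
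Its weight is $\wt\bk\coloneqq k_1+\cdots+k_r$ and its depth is $\dep\bk\coloneqq r$.

The supply of relations has grown steadily since then.
Seki and Yamamoto \cite{SY} reproved Bradley's theorem by transporting indices across a connector.
With a more general connector, Hirose, Sato and Seki \cite{HSS} obtained the extended double Ohno relation, which also contains the double Ohno relation of \cite{HMOS}.
For recent families, see \cite{H,Se}.

Behind these works lies the question of how many relations there are in all.
Put $K\coloneqq\bQ(q)$, and let $\cZ_w(q)\subset\bC$ be the $K$-vector space spanned by $1$ and the numbers $\zeta_q(\bk)$ with $\wt\bk\leq w$.
This is a list of $2^{w-1}$ generators, and each family of relations gives an upper bound for $\dim_K\cZ_w(q)$.
When $q$ is an indeterminate, precise conjectures on such dimensions are formulated in \cite{BK}.
When $q$ is an algebraic number, there might be many further relations that hold only at that point, and a lower bound is a problem of Diophantine approximation.

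The known results on this problem concern depth one.
For a non-zero integer $1/q$, the irrationality of $\sum_{m>0}q^m/(1-q^m)$ goes back to Erd\H{o}s \cite{E} and Borwein \cite{Bo}.
For the same $q$, Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved that the numbers $\sum_{m>0}m^{k-1}q^m/(1-q^m)$ with odd $k\leq w$ span a space whose dimension is at least of order $\sqrt{w}$.
For every algebraic $q$, Nesterenko's theorem \cite{N} shows that the three numbers with $k=2,4,6$ are algebraically independent, so that $\dim_K\cZ_w(q)$ is at least of order $w^3$.
We know of no lower bound in the literature that grows faster than a polynomial.

Our aim is to prove an exponential lower bound.
From now on, $q$ is an arbitrary complex algebraic number with $0<|q|<1$.

\begin{theorem}[Exponential growth]\label{thm:main}
There is a constant $c>0$, depending only on $q$, such that
\[
\dim_K\cZ_w(q)\geq c\cdot\frac{2^{w/2}}{w^2}
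\]
for every positive integer $w$.
\end{theorem}

Thus, up to a factor $w^2$, all relations together cannot lower the number of generators beyond its square root.
No integrality condition is imposed on $q$, so the theorem applies, for example, to $q=2/3$.
There is also a version for the subspace $\cZ_{w,d}(q)$ spanned by $1$ and the values of weight at most $w$ and depth at most $d$.

\begin{theorem}[Bounded depth]\label{thm:depth}
For each positive integer $r$, there is a constant $c>0$, depending only on $q$ and $r$, such that $\dim_K\cZ_{w,4r+1}(q)\geq c\,w^{2r-1}$ for every positive integer $w$.
\end{theorem}

By the theorem of Terasoma \cite{T} and Deligne--Goncharov \cite{DG}, the usual multiple zeta values of weight at most $w$ span a $\bQ$-vector space of dimension $O(1.325^w)$.
Since $\sqrt{2}>1.325$, the numbers $\zeta_q(\bk)$ span an exponentially larger space, however close the algebraic number $q$ is to $1$.
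We also obtain the following.

\begin{corollary}\label{cor:products}
Fix $d\geq1$.
For all large $w$, the space $\cZ_w(q)$ is not spanned by the products $\zeta_q(\bk_1)\cdots\zeta_q(\bk_s)$ with $s\geq0$, $\dep\bk_i\leq d$ and $\wt\bk_1+\cdots+\wt\bk_s\leq w$.
\end{corollary}

Our results do not determine the exact dimension, and they do not prove the irrationality of any prescribed value.

The proof uses a sum attached to a pair of indices together with its transport relation, an arrangement which we borrow from \cite{SY,HSS}.
From these sums we form a large matrix with entries in $\cZ_w(q)$ whose maximal minors are extremely small.
Expand this matrix in a basis of $\cZ_w(q)$ containing $1$.
If the dimension is small, the transport relation forces the rows of the coefficient of $1$ to be independent modulo the rows of all other coefficients.
This produces a non-zero algebraic integer of norm less than $1$ in absolute value.
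The independence statement is modelled on Shidlovskii's lemma \cite{Sh}, whose $q$-analogues are studied in \cite{AMV,Be}; Fischler \cite{F} applies a lemma of that type to many remainders at once in his work on odd zeta values.
The use of small determinants follows the ideas of Laurent \cite{L} and, for $q$-series, of Zudilin \cite{Z}.
Everything that we need is proved below.

\section{Letters, paired sums, and the transport relation}
For a positive integer $m$, we put
\[
t_m\coloneqq\frac{1}{1-q^m},\qquad y_m\coloneqq1-t_m=\frac{q^m}{q^m-1}.
\]
Direct calculation gives the two identities
\begin{alignat}{2}
t_{m+j}-t_m&=\frac{t_m(1-t_m)}{t_m-y_j}&\qquad&(j\geq1),\label{eq:pf1}\\
t_{m+j}\,y_{m+l}&=y_{l-j}\,(t_{m+j}-t_{m+l})&&(0\leq j<l).\label{eq:pf2}
\end{alignat}
For $k\geq1$, we call the polynomial $a_k(t)\coloneqq t(t-1)^{k-1}$ a \emph{letter} of weight $k$, and we let $\cA_u$ be the $\bQ$-span of the letters of weight at most $u$.
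Only the following properties of the letters will matter.
\begin{enumerate}
\item[(L1)] The letters are linearly independent elements of $\bZ[t]$, and the degree of a letter is at most its weight.
\item[(L2)] We have $\cA_u\cA_{u'}\subset\cA_{u+u'}$ and $t,t^2,\dots,t^u\in\cA_u$.
\item[(L3)] Exactly one letter does not vanish at $t=1$. A non-empty index is admissible if and only if the letter of its last entry vanishes at $t=1$.
\end{enumerate}
They hold because $\cA_u$ is spanned by $t,\dots,t^u$.

Indices are now allowed to be non-admissible or empty.
For $\bk=(k_1,\dots,k_r)$ and $m\geq1$, we set
\[
H_{\bk}(m)\coloneqq\sum_{0<m_1<\cdots<m_r<m}a_{k_1}(t_{m_1})\cdots a_{k_r}(t_{m_r}),\qquad H_{\varnothing}(m)\coloneqq1.
\]
Then $H_{\bk}(m)=O(m^r)$, and $\zeta_q(\bk)=(1-q)^{\wt\bk}\lim_{m\to\infty}H_{\bk}(m)$ for admissible $\bk$.

\begin{lemma}\label{lem:harmonic}
Let $p\in\cA_u$ satisfy $p(1)=0$. Then
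\[
\sum_{m=1}^{\infty}p(t_m)H_{\bk}(m)H_{\bl}(m)\in\cZ_{u+\wt\bk+\wt\bl,\ 1+\dep\bk+\dep\bl}(q).
\]
\end{lemma}
\begin{proof}
Expand $H_{\bk}(m)H_{\bl}(m)$ according to the relative order of the summation variables.
By (L2), the result is a $\bQ$-linear combination, independent of $m$, of sums $H_{\boldsymbol{h}}(m)$ with $\wt\boldsymbol{h}\leq\wt\bk+\wt\bl$ and $\dep\boldsymbol{h}\leq\dep\bk+\dep\bl$.
By (L3), $p$ is a combination of letters of weight at most $u$ that vanish at $t=1$.
Summing over $m$ therefore gives values at admissible indices of the stated weight and depth.
\end{proof}

We call a finite set $I$ of indices \emph{closed} if $\varnothing\in I$ and if $(\bk,k)\in I$ implies $\bk\in I$.
For such a set, let $h_I(m)$ be the column vector $(H_{\bk}(m))_{\bk\in I}$.
Let $A_I(t)$ be the $I\times I$ matrix with $1$ on the diagonal, $a_k(t)$ in row $(\bk,k)$ and column $\bk$, and $0$ elsewhere.
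It is unipotent, and
\[
h_I(m+1)=A_I(t_m)h_I(m).
\]

We fix two closed sets $I,J$ and integers $w,d$ such that
\begin{equation}\label{eq:wd}
\wt\bk+\wt\bl<w,\qquad\dep\bk+\dep\bl<d\qquad(\bk\in I,\ \bl\in J).
\end{equation}

\begin{definition}[Paired sums]
For $j\geq0$, we define an $I\times J$ matrix by
\[
\Theta(j)\coloneqq\sum_{m=1}^{\infty}(t_{m+j}-t_m)\,h_I(m)h_J(m)^{\top}.
\]
\end{definition}
The series converges absolutely, and $\Theta(0)=0$.

\begin{theorem}[Transport relation]\label{thm:transport}
There is an $I\times J$ matrix $C(y)$ whose entries are polynomials of degree at most $w$ with coefficients in $\cZ_{w,d}(q)$, such that $C(y)_{\varnothing,\varnothing}=-y$ and
\begin{equation}\label{eq:TR}
\Theta(j-1)=A_I(y_j)\,\Theta(j)\,A_J(y_j)^{\top}+C(y_j)\qquad(j\geq1).
\end{equation}
\end{theorem}
\begin{proof}
Put $G(m)\coloneqq h_I(m)h_J(m)^{\top}$, and let $\mathsf{A}(t)$ be the operator $X\mapsto A_I(t)XA_J(t)^{\top}$ on $I\times J$ matrices.
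Then $G(m+1)=\mathsf{A}(t_m)G(m)$, and $G(1)$ is the matrix unit at $(\varnothing,\varnothing)$.
Since $t_{m+j}-t_m=y_m-y_{m+j}$, a shift of the summation variable gives
\begin{align*}
\Theta(j-1)&=\sum_{m\geq1}y_mG(m)-y_jG(1)-\sum_{m\geq1}y_{m+j}G(m+1)\\
&=-y_jG(1)+\sum_{m\geq1}(t_{m+j}-t_m)\mathsf{A}(t_m)G(m)-\sum_{m\geq1}y_m(\mathsf{A}(t_m)-1)G(m).
\end{align*}
In the first sum of the last line, write $\mathsf{A}(t_m)=\mathsf{A}(y_j)+(\mathsf{A}(t_m)-\mathsf{A}(y_j))$ and use \eqref{eq:pf1}.
This yields \eqref{eq:TR} with
\[
C(y)\coloneqq-yG(1)+\sum_{m\geq1}(1-t_m)\left(t_m\frac{\mathsf{A}(t_m)-\mathsf{A}(y)}{t_m-y}-(\mathsf{A}(t_m)-1)\right)G(m).
\]

The $(\bk,\bl)$ entry of $(\mathsf{A}(t)-1)G(m)$ is a sum of at most three terms $b(t)H_{\bk'}(m)H_{\bl'}(m)$.
Here $(\bk',\bl')$ arises from $(\bk,\bl)$ by deleting the last entry of one or both indices, and $b\in\cA_u$, where $u$ is the deleted weight.
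For $(\varnothing,\varnothing)$ there is no such term, so $C(y)_{\varnothing,\varnothing}=-y$.
In general, the polynomial
\[
t(1-t)\frac{b(t)-b(y)}{t-y}-(1-t)b(t)
\]
has degree less than $u$ in $y$.
By (L1) and (L2), the coefficient of each power of $y$ lies in $\cA_{u+1}$, and it vanishes at $t=1$.
Lemma~\ref{lem:harmonic} and \eqref{eq:wd} finish the proof.
\end{proof}

\section{Consequences of the transport relation}
Let $D\coloneqq\dim_K\cZ_{w,d}(q)$, and fix a $K$-basis $\theta_1=1,\theta_2,\dots,\theta_D$ of this space.
Solving \eqref{eq:TR}, we find
\begin{equation}\label{eq:solved}
\Theta(j)=-\sum_{i=1}^j\mathsf{A}(y_j)^{-1}\cdots\mathsf{A}(y_i)^{-1}C(y_i).
\end{equation}
Hence we can write $\Theta(j)=\sum_{\nu}\theta_{\nu}\Theta_{\nu}(j)$ and $C(y)=\sum_{\nu}\theta_{\nu}C_{\nu}(y)$, with $\Theta_{\nu}(j)$ defined over $K$ and $C_{\nu}(y)$ over $K[y]$.
Each pair $(\Theta_{\nu},C_{\nu})$ satisfies \eqref{eq:TR}, and
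\begin{equation}\label{eq:corner}
C_1(y)_{\varnothing,\varnothing}=-y,\qquad C_{\nu}(y)_{\varnothing,\varnothing}=0\quad(\nu\geq2).
\end{equation}

Let $r$ be the largest depth occurring in $I$, and let $I^{\circ}$ be the set of elements of $I$ of depth $r$.
Let $n$ be a large integer, and put $L\coloneqq n\cdot\#I^{\circ}$.
The constants $c_0,c_1,c_2$ below are positive and depend only on $q$.
Implied constants, and the meaning of ``large'', may depend on all the data fixed so far, but implied constants do not depend on $n$.

\begin{definition}[Pairing matrix]
The matrix $B$ has $L$ rows, labelled by $(\bk,j)$ with $\bk\in I^{\circ}$ and $0\leq j<n$.
Its columns are labelled by $(\bl,l)$ with $\bl\in J$ and $n\leq l<4n$.
Its entries are
\begin{equation}\label{eq:B}
B_{(\bk,j),(\bl,l)}\coloneqq\sum_{m=1}^{\infty}t_{m+j}H_{\bk}(m)\cdot y_{m+l}H_{\bl}(m).
\end{equation}
\end{definition}
By \eqref{eq:pf2}, we have $B=\sum_{\nu}\theta_{\nu}B_{\nu}$, where
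\begin{equation}\label{eq:Bnu}
(B_{\nu})_{(\bk,j),(\bl,l)}=y_{l-j}\bigl(\Theta_{\nu}(j)-\Theta_{\nu}(l)\bigr)_{\bk,\bl}\in K.
\end{equation}

\begin{proposition}[Heights]\label{prop:height}
For large $n$, there is a positive integer $\delta\leq e^{c_1wn^2}$ such that every entry of $\delta B_1,\dots,\delta B_D$ is an algebraic integer whose conjugates have modulus at most $e^{c_1wn^2}$.
\end{proposition}
\begin{proof}
By (L1), the $(\bk,\bk')$ entry of $A_I(y_j)^{-1}\cdots A_I(y_i)^{-1}$ is zero or an integer polynomial in $y_i,\dots,y_j$ of total degree at most $\wt\bk-\wt\bk'$.
The absolute values of its coefficients have sum $e^{O(j)}$.
The same holds for $J$.
By \eqref{eq:solved} and \eqref{eq:Bnu}, each entry of $B_{\nu}$ is therefore a linear combination of the finitely many coefficients of the entries of $C_{\nu}(y)$.
The multipliers are integer polynomials in $y_1,\dots,y_{4n-1}$ of total degree at most $2w$, whose coefficients have absolute values with sum $e^{O(n)}$.

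Write $q=\alpha/b$ with an algebraic integer $\alpha\in K$ and a positive integer $b$.
Then $y_j=\alpha^j/(\alpha^j-b^j)$.
If $\delta_j\coloneqq|N_{K/\bQ}(\alpha^j-b^j)|$, then $\delta_j$ and $\delta_jy_j$ are algebraic integers whose conjugates have modulus at most $e^{c_2j}$.
So $P\coloneqq\delta_1\cdots\delta_{4n-1}$ and $Py_1,\dots,Py_{4n-1}$ are algebraic integers whose conjugates have modulus at most $e^{8c_2n^2}$.
We take $\delta\coloneqq\delta_0P^{2w}$, where $\delta_0$ is a common denominator of the coefficients of all $C_{\nu}(y)$.
The assertion holds with $c_1=16c_2+1$.
\end{proof}

Let $Y$ be an indeterminate.
For the rest of this section, $y$ means $Y/(Y-1)$, which takes the value $y_l$ at $Y=q^l$.
For $\varphi\in K(Y)$, we write $\varphi^{\sigma}(Y)\coloneqq\varphi(Y/q)$, and we apply $\sigma$ to vectors entrywise.
The fixed field of $\sigma$ is $K$.

\begin{lemma}\label{lem:difference}
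If $p\in K[y]$ equals $\varphi^{\sigma}-\varphi$ for some $\varphi\in K(Y)$, then $p=0$.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ has poles in $\bC^{\times}$, and let $\beta$ and $\gamma$ be such poles of largest and smallest modulus.
Then $\beta$ and $q\gamma$ are distinct poles of $\varphi^{\sigma}-\varphi$, whereas $p$ has no pole other than $Y=1$.
Hence $\varphi\in K[Y,Y^{-1}]$.
It follows that $p$ is regular at $Y=1$, and so is constant.
But the Laurent polynomial $\varphi^{\sigma}-\varphi$ has constant term zero.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Independence of the coefficient of $1$]\label{prop:zero}
Assume that $D\cdot\#I\leq\#J$ and $n>10w\cdot\#J$.
If row vectors $x_1,\dots,x_D\in K^L$ satisfy $\sum_{\nu}x_{\nu}B_{\nu}=0$, then $x_1=0$.
\end{proposition}
\begin{proof}
Put $N\coloneqq\#J$, and suppose that $x_1\neq0$.

\emph{Step 1. Transporting the relation.}
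We regard $x_{\nu}$ as a list of row vectors $x_{\nu,j}\in K^I$ $(0\leq j<n)$ supported on $I^{\circ}$.
With $\Pi(Y)\coloneqq\prod_{j=0}^{n-1}(Y-q^j)$, put
\[
F_{\nu}\coloneqq\sum_{j=0}^{n-1}\frac{\Pi(Y)}{Y-q^j}\,x_{\nu,j},\qquad
R\coloneqq\sum_{\nu=1}^D\sum_{j=0}^{n-1}\frac{\Pi(Y)}{Y-q^j}\,x_{\nu,j}\Theta_{\nu}(j).
\]
Then $v_0\coloneqq(F_1,\dots,F_D;R)$ is a row vector of $D\cdot\#I+N\leq2N$ polynomials of degree less than $n$, and $F_1\neq0$.
Since $y_{l-j}=q^l/(q^l-q^j)$, the hypothesis and \eqref{eq:Bnu} show that
\begin{equation}\label{eq:star}
\sum_{\nu=1}^DF_{\nu}(q^l)\Theta_{\nu}(l)=R(q^l)
\end{equation}
for $n\leq l<4n$.

For any row vector $v=(F_1,\dots,F_D;R)$ of this shape over $K(Y)$, we define
\[
\cT v\coloneqq\Bigl(F_1^{\sigma}A_I(y),\dots,F_D^{\sigma}A_I(y);\ \Bigl(R^{\sigma}-\sum_{\nu}F_{\nu}^{\sigma}C_{\nu}(y)\Bigr)\bigl(A_J(y)^{\top}\bigr)^{-1}\Bigr).
\]
Thus $\cT v=v^{\sigma}M(y)$ for a square matrix $M(y)$ over $K[y]$ whose entries have degree at most $2w$.
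By \eqref{eq:TR}, if a polynomial vector $v$ satisfies \eqref{eq:star} at $l-1$, then $\cT v$ satisfies it at $l$.
Put $v_{i+1}\coloneqq(Y-1)^{2w}\cT v_i$.
Then $v_i$ is a vector of polynomials of degree less than $n+2wi$, and it satisfies \eqref{eq:star} for $n+i\leq l<4n+i$.

Let $W$ be the $K(Y)$-span of all $v_i$, and let $\rho\leq2N$ be its dimension.
The space $W$ is stable under $\cT$.
As soon as some $v_i$ lies in the span of its predecessors, that span is stable under $\cT$; hence $v_0,\dots,v_{\rho-1}$ is a basis of $W$.

\emph{Step 2. The space $W$ contains every vector $(0,\dots,0;R)$.}
We assign a \emph{level} to each coordinate:
\[
(F_1)_{\bk}\colon\ \dep\bk+1,\qquad(F_{\nu})_{\bk}\ (\nu\geq2)\colon\ \dep\bk,\qquad R_{\bl}\colon\ -\dep\bl.
\]
Right multiplication by $M(y)-1$ strictly lowers levels.
Indeed, the only entries for which this is not clear lead from $(F_{\nu})_{\varnothing}$ with $\nu\geq2$ to $R_{\varnothing}$, and they vanish by \eqref{eq:corner}.
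Let $M_e(y)$ be the block of $M(y)$ leading from level $e$ to level $e-1$.
The non-zero entries of these blocks that start from a coordinate of $F_1$ or of $R$ are exactly
\begin{equation}\label{eq:arrows}
(F_1)_{(\bk,k)}\xrightarrow{\ a_k(y)\ }(F_1)_{\bk},\qquad
(F_1)_{\varnothing}\xrightarrow{\ y\ }R_{\varnothing},\qquad
R_{\bl}\xrightarrow{\ -a_k(y)\ }R_{(\bl,k)}.
\end{equation}

Let $W_e$ be the space of level $e$ parts of those elements of $W$ that vanish in all levels above $e$.
Since $W$ is stable under $\cT$, we have $W_e^{\sigma}=W_e$.
The reduced echelon basis of $W_e$ is unique, hence fixed by $\sigma$, so $W_e$ is spanned by vectors with entries in $K$.

Let $z\in W_e$ have entries in $K$.
We claim that every coefficient of the polynomial $zM_e(y)$ lies in $W_{e-1}$.
Choose $v\in W$ vanishing above level $e$ with level $e$ part $z$, and let $z'$ be its level $e-1$ part.
Then $\cT v-v$ vanishes above level $e-1$, and therefore
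\[
(z')^{\sigma}-z'+zM_e(y)\in W_{e-1}.
\]
Apply any linear form with coefficients in $K$ that vanishes on $W_{e-1}$.
By Lemma~\ref{lem:difference}, it annihilates $zM_e(y)$.
These forms cut out $W_{e-1}$, so the claim follows.
By (L1), when $zM_e(y)$ is a linear combination of letters, the coefficient of each letter also lies in $W_{e-1}$.

The highest level is $r+1$, and it consists of the coordinates $(F_1)_{\bk}$ with $\bk\in I^{\circ}$.
The vector $v_0$ shows that $W_{r+1}\neq0$.
Start with a non-zero constant vector in $W_{r+1}$ and follow the first kind of arrow in \eqref{eq:arrows}, choosing each time a letter with non-zero coefficient.
We find that $W_1$ contains the unit vector at $(F_1)_{\varnothing}$.
The other two kinds of arrows then show that $W_{-\dep\bl}$ contains the unit vector at $R_{\bl}$ for every $\bl\in J$.
The corresponding $N$ elements of $W$ are linearly independent, and all their $F$-coordinates vanish.
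This completes Step 2.

\emph{Step 3. Counting zeros.}
Let $V(Y)$ be the matrix with rows $v_0,\dots,v_{\rho-1}$, and let $\Delta(Y)$ be a non-zero $\rho\times\rho$ minor of it.
Then $\deg\Delta\leq2N(n+4wN)$.
By Step 2, the $F$-columns of $V(Y)$ have rank $\rho-N$ over $K(Y)$, and hence rank at most $\rho-N$ at every point.
For $n+2N\leq l<4n$, all rows satisfy \eqref{eq:star}, so the $R$-columns of $V(q^l)$ are linear combinations of its $F$-columns.
Thus $V(q^l)$ has rank at most $\rho-N$.
After constant invertible row operations, $N$ of the rows of $V(Y)$ are divisible by $Y-q^l$, so $(Y-q^l)^N$ divides $\Delta(Y)$.
We conclude that
\[
N(3n-2N)\leq2N(n+4wN),
\]
that is, $n\leq(8w+2)N$.
This contradicts the assumption on $n$.
\end{proof}

\section{Small minors and proofs of the main theorems}
We now estimate the minors of $B$ from the series \eqref{eq:B}.
Put $\varrho\coloneqq|q|^{1/2}$.

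\begin{lemma}\label{lem:expansion}
For every index $\bk$, there are holomorphic functions $\varphi_e(X)$ on $|X|<1$ such that
\[
H_{\bk}(m)=\sum_{e=0}^{\dep\bk}m^e\varphi_e(q^m)\qquad(m\geq1).
\]
\end{lemma}
\begin{proof}
We use induction on the depth, the case $\bk=\varnothing$ being clear.
If the assertion holds for $\bk$, then
\[
H_{(\bk,k)}(m+1)-H_{(\bk,k)}(m)=a_k(t_m)H_{\bk}(m)=\sum_{i\geq0}p_i(m)q^{im},
\]
where the $p_i$ are polynomials of degree at most $\dep\bk$ whose coefficients are $O(x^i)$ for every $x>1$.
We solve $q^iP_i(m+1)-P_i(m)=p_i(m)$ in polynomials.
For $i\geq1$, the operator on the left is invertible on the polynomials of degree at most $\dep\bk$.
It tends to minus the identity as $i\to\infty$, so its inverses are uniformly bounded.
For $i=0$, there is a solution of degree at most $\dep\bk+1$ with an arbitrary constant term.
For a suitable choice of that constant, $H_{(\bk,k)}(m)=\sum_{i\geq0}P_i(m)q^{im}$, which has the required form.
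\end{proof}

\begin{proposition}[Small minors]\label{prop:small}
Every $L\times L$ minor of $B$ has modulus at most
\[
|q|^{L^3/(16(r+2)^2)}\,e^{O(n^2)}.
\]
\end{proposition}
\begin{proof}
The functions $1/(1-q^jX)$ with $j\geq0$ are uniformly bounded on $|X|\leq\varrho$.
By Lemma~\ref{lem:expansion} and Cauchy's estimate, the sequence $g(m)\coloneqq t_{m+j}H_{\bk}(m)$ attached to a row has an expansion
\[
g(m)=\sum_{e=0}^r\sum_{i\geq0}g_{e,i}\,m^eq^{im},\qquad g_{e,i}=O(\varrho^{-i}).
\]
The sequence $f(m)\coloneqq y_{m+l}H_{\bl}(m)$ attached to a column is $O(m^d|q|^m)$.
Both estimates are uniform in the row and the column.

Put $T\coloneqq\lfloor L/(2r+4)\rfloor$.
For $m\geq T$, the terms with $i\geq T$ contribute $O(m^r\varrho^{(2m-1)T})=O(m^r\varrho^{T^2})$ to $g(m)$.
Therefore
\[
\sum_{m\geq1}g(m)f(m)=\sum_{1\leq m<T}g(m)f(m)+\sum_{e=0}^r\sum_{0\leq i<T}g_{e,i}\sum_{m\geq T}m^eq^{im}f(m)+O(\varrho^{T^2}).
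\]
Apart from the error term, this is a sum of at most $(r+2)T\leq L/2$ products of a number depending only on the row and a number depending only on the column.
So $B=B'+B''$, where $B'$ has rank at most $L/2$ and bounded entries, and the entries of $B''$ are $O(\varrho^{T^2})$.

Expand a minor of $B'+B''$ by linearity in each row.
A term vanishes unless at least $L/2$ of its rows come from $B''$.
The minor thus has modulus at most $L!\,e^{O(L)}\varrho^{T^2L/2}$, which gives the stated bound.
\end{proof}

Combining the three propositions, we obtain the inequality from which all our results follow.

\begin{theorem}\label{thm:general}
Let $I,J$ be closed sets satisfying \eqref{eq:wd}, let $r$ be the largest depth in $I$, and let $I^{\circ}$ be the set of elements of $I$ of depth $r$.
Then, with $c_0>0$ depending only on $q$,
\[
\dim_K\cZ_{w,d}(q)\geq\min\left\{\frac{\#J}{\#I},\ c_0\cdot\frac{(\#I^{\circ})^2}{w(r+2)^2}\right\}.
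\]
\end{theorem}
\begin{proof}
We may assume that $D\cdot\#I\leq\#J$.
Let $n$ be large.
From the rows of $B_2,\dots,B_D$, select a basis of their $K$-span, and let $S$ be the matrix formed by these rows.
By Proposition~\ref{prop:zero}, the rows of $B_1$ and $S$ together are linearly independent.
Their number is at most $DL$.
With $\delta$ as in Proposition~\ref{prop:height}, let $\Delta$ be a non-zero maximal minor of
\[
\begin{pmatrix}\delta B_1\\ \delta S\end{pmatrix}.
\]
It is an algebraic integer in $K$, and each of its conjugates has modulus at most
\[
E\coloneqq(DL)!\,e^{c_1wn^2DL}.
\]

The rows of $B-B_1=\sum_{\nu\geq2}\theta_{\nu}B_{\nu}$ are complex linear combinations of the rows of $S$.
Hence the complex number $\Delta$ does not change when $B_1$ is replaced by $B$.
Laplace expansion along the first $L$ rows and Proposition~\ref{prop:small} now give
\[
|\Delta|\leq E\cdot|q|^{L^3/(16(r+2)^2)}\,e^{O(n^2)}.
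\]
Since $|N_{K/\bQ}(\Delta)|\geq1$, we obtain
\[
0\leq[K:\bQ]\,c_1wn^2DL-\frac{\log(1/|q|)}{16(r+2)^2}\,L^3+O(n^2).
\]
Substitute $L=n\cdot\#I^{\circ}$, divide by $n^3$, and let $n\to\infty$.
This proves the theorem with $c_0=\log(1/|q|)/(16c_1[K:\bQ])$.
\end{proof}

All our spaces contain $1$.
It is therefore enough to prove the main theorems for large $w$, since the constants can then be decreased.
We use the fact that there are $\binom{s}{r}$ indices of depth $r$ and weight at most $s$, and so $2^s$ indices of weight at most $s$.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Choose the integer $s$ with $w^22^{w/2}\leq4^s<4w^22^{w/2}$.
For large $w$, we have $1\leq s\leq w-2$.
Let $I$ consist of the indices of weight at most $s$ and depth at most $r\coloneqq\lfloor s/2\rfloor$, and let $J$ consist of all indices of weight at most $w-1-s$.
Then \eqref{eq:wd} holds with $d=w$.
Since $\#I^{\circ}=\binom{s}{r}\geq2^s/(2\sqrt{s})$, we have
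\[
\frac{\#J}{\#I}\geq\frac{2^{w-1}}{4^s}\geq\frac{2^{w/2}}{8w^2},\qquad
\frac{(\#I^{\circ})^2}{w(r+2)^2}\geq\frac{4^s}{4w^4}\geq\frac{2^{w/2}}{4w^2}.
\]
Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:depth}$]
Among the indices of weight at most $\lfloor(w-1)/2\rfloor$, let $I$ consist of those of depth at most $r$, and $J$ of those of depth at most $3r$.
Then \eqref{eq:wd} holds with $d=4r+1$.
For fixed $r$, the numbers $\#I$ and $\#I^{\circ}$ have order $w^r$, and $\#J$ has order $w^{3r}$.
The two terms in Theorem~\ref{thm:general} have orders $w^{2r}$ and $w^{2r-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:products}$]
There are at most $u^d$ indices of weight $u$ and depth at most $d$.
So the number of products in question is at most the coefficient of $x^w$ in $(1-x)^{-1}\prod_{u\geq1}(1-x^u)^{-u^d}$.
This product converges for $|x|<1$, so the coefficient is $e^{o(w)}$.
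For large $w$, it is smaller than the bound in Theorem~\ref{thm:main}.
\end{proof}

\section{Another choice of letters}
The proof of Theorem~\ref{thm:general} used the letters only through (L1)--(L3), so it also applies to other models of $q$-multiple zeta values.
We record the result for the extended Schlesinger--Zudilin model
\[
\zeta_q^{\mathrm{SZ}}(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\ \prod_{i=1}^r\frac{q^{k_im_i}}{(1-q^{m_i})^{k_i}}\qquad(k_1,\dots,k_{r-1}\geq0,\ k_r\geq1),
\]
in which the weight of $\bk$ is $\sum_i\max\{k_i,1\}$.
Let $\cZ_w^{\mathrm{SZ}}(q)$ be the $K$-span of $1$ and these values in weight at most $w$, and put $\phi\coloneqq(1+\sqrt{5})/2$.

\begin{theorem}
There is a constant $c>0$, depending only on $q$, such that
\[
\dim_K\cZ_w^{\mathrm{SZ}}(q)\geq c\cdot\frac{\phi^w}{w^{5/2}}
\]
for every positive integer $w$.
\end{theorem}
\begin{proof}
We take as letters the polynomials $(t-1)^k$ for $k\geq0$, of weight $\max\{k,1\}$, and we allow indices to have entries $0$.
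Then $\cA_u$ is the space of all polynomials of degree at most $u$, the properties (L1)--(L3) hold, and $H_{\bk}(m)$ tends to $\zeta_q^{\mathrm{SZ}}(\bk)$ when $k_r\geq1$.
Hence Theorem~\ref{thm:general} is valid in this model.

The number of indices of weight at most $s$ is the coefficient of $x^s$ in $(1-3x+x^2)^{-1}$, which lies between $\phi^{2s}$ and $2\phi^{2s}$.
For large $w$, choose $s$ with $w^{5/2}\phi^w\leq\phi^{4s}<w^{5/2}\phi^{w+4}$.
Let $r$ be a most frequent depth among the indices of weight at most $s$, and let $I$ consist of those of depth at most $r$.
Then $\#I^{\circ}\geq\phi^{2s}/(s+1)$.
Let $J$ consist of all indices of weight at most $w-1-s$.
We have
\[
\frac{\#J}{\#I}\geq\frac{\phi^{2w-2-4s}}{2}\geq\frac{\phi^{w-6}}{2w^{5/2}},\qquad
\frac{(\#I^{\circ})^2}{w(r+2)^2}\geq\frac{\phi^{4s}}{w^5}\geq\frac{\phi^w}{w^{5/2}},
\]
and the assertion follows from Theorem~\ref{thm:general} with $d=w$.
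\end{proof}

\end{document}
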